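\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\lessapprox}

\title{The geometry seen by subcritical random geometric graphs}
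\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dubin, Gorski and Michelen showed that a random geometric graph distinguishes any two non-isometric closed Riemannian manifolds once its average degree $\Delta$ exceeds the percolation threshold $\Delta_c$. We determine which manifolds can be distinguished when $\Delta<\Delta_c$. In every dimension $d\ge2$, the graphs on two manifolds of volume one are asymptotically equal in total variation if and only if the manifolds have the same integrals of all local curvature invariants of weight at most $d/2$. For $d=2,3$ this condition is empty, so $\Delta_c$ is the exact information-theoretic threshold for every pair of manifolds. For $4\le d\le7$ the condition is equality of total scalar curvature. In no dimension can first homology be learned below $\Delta_c$. Conversely, every curvature integral of weight less than $d/2$ can be estimated from subgraph counts at any $\Delta>0$. The proof uses a polymer expansion with values in a Banach algebra, which records the isomorphism type of every component.
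\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Riemannian manifold of dimension $d\ge2$. All our manifolds are smooth, closed, connected and of volume $1$. Sample $n$ independent uniform points of $M$, join those within distance $r$, and forget their positions. This gives the random geometric graph $G_M(n;r)$. We fix $\Delta>0$ and always choose $r$ so that the expected average degree is $\Delta$. A giant component appears when $\Delta$ passes the critical degree $\Delta_c=\Delta_c(d)$ of continuum percolation in $\R^d$.

Dubin, Gorski and Michelen \cite{DGM} asked how much of the geometry of $M$ this graph retains. For $\Delta>\Delta_c$ they proved that the rescaled giant component converges to $M$, and deduced that any two non-isometric manifolds can be told apart with high probability \cite[Theorem~4]{DGM}. Gorski \cite{Gor} recovered the homology group $H_1(M)$ in the same regime, and suggested that this is impossible for $\Delta<\Delta_c$. Both methods need the giant component. Is $\Delta_c$ a barrier for these methods only, or for all methods?

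The answer depends on the dimension. In normal coordinates at $x\in M$, determined by an orthonormal frame $e$, the metric has a Taylor expansion $I+\sum_{|\alpha|\ge2}c_\alpha y^\alpha$. Give the entries of $c_\alpha$ weight $|\alpha|$. A \emph{curvature polynomial of weight $j$} is an $O(d)$-invariant polynomial $P$ in these entries, all of whose monomials have weight $j$. It defines a function on $M$, and we write $I_P(M)$ for its integral. By Weyl's theorem these functions are the linear combinations of complete contractions of the curvature tensor and its covariant derivatives \cite{Gil}. In particular, weights are even. Write $\TV_n(M_1,M_2)$ for the total variation distance between the laws of $G_{M_1}(n;r_1)$ and $G_{M_2}(n;r_2)$.

\begin{thm}\label{thm:main}
Let $M_1,M_2$ have dimension $d\ge2$, and let $0<\Delta<\Delta_c$.
\begin{enumerate}
\item[(a)] If $I_P(M_1)=I_P(M_2)$ for every curvature polynomial $P$ of weight at most $d/2$, then
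\[
\TV_n(M_1,M_2)\le n^{-1/(2d)+o(1)}.
\]
\item[(b)] Otherwise $\liminf_n\TV_n(M_1,M_2)>0$. If $I_P(M_1)\ne I_P(M_2)$ for some $P$ of weight less than $d/2$, then $\TV_n(M_1,M_2)\to1$.
\end{enumerate}
Part (b) holds for every $\Delta>0$.
\end{thm}

Thus a subcritical graph sees $M$ through finitely many numbers, and the list is the same throughout the subcritical phase. In low dimensions it reads as follows.

\begin{center}
\begin{tabular}{c|l}
$d$ & integrals visible when $\Delta<\Delta_c$\\ \hline
$2,3$ & none\\
$4$ to $7$ & $\int\mathrm{Scal}$\\
$8$ to $11$ & $\int\mathrm{Scal}$, $\int\mathrm{Scal}^2$, $\int|\mathrm{Ric}|^2$, $\int|\mathrm{Rm}|^2$
\end{tabular}
\end{center}

Combining Theorem~\ref{thm:main} with \cite[Theorem~4]{DGM} gives a sharp threshold.

\begin{cor}\label{cor:sharp}
Let $M_1,M_2$ be non-isometric. If $d\in\{2,3\}$, or more generally if the hypothesis of Theorem~\ref{thm:main}(a) holds, then
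\[
\lim_{n\to\infty}\TV_n(M_1,M_2)=\begin{cases}0&\Delta<\Delta_c,\\ 1&\Delta>\Delta_c.\end{cases}
\]
\end{cor}

It also confirms the suggestion of \cite{Gor}.

\begin{cor}
For $d\ge2$ and $\Delta<\Delta_c$, no function of the graph recovers $H_1(M)$ with probability tending to one for every $M$.
\end{cor}
\begin{proof}
Apply Theorem~\ref{thm:main}(a) to a flat $d$-torus and to the product of a flat Klein bottle with a flat $(d-2)$-torus. Their first Betti numbers are $d$ and $d-1$.
\end{proof}

\begin{example}[Sphere versus torus]
For $d=2,3$ and $\Delta<\Delta_c$, no test distinguishes a round sphere from a flat torus asymptotically better than a coin toss. For $d\ge5$ they can be distinguished with high probability at every $\Delta>0$. By contrast, two non-isometric flat tori, or two non-isometric hyperbolic manifolds of equal hyperbolic volume, have threshold exactly $\Delta_c$ in every dimension.
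\end{example}

Two boundary cases remain open. We say nothing in (a) about $\Delta=\Delta_c$. Also, when $4\mid d$ and the integrals first differ at weight exactly $d/2$, we do not prove that $\TV_n$ stays away from $1$.

\subsection{Algorithmic implications}
Part (b) comes from estimators that count a fixed finite collection of subgraphs, and so run in polynomial time.

\begin{thm}\label{thm:estimate}
Let $d\ge2$ and $\Delta>0$, and let $P$ be a curvature polynomial of weight $j\le d/2$. There is a finite linear combination $T$ of counts of connected subgraphs, depending only on $d,\Delta,P$, such that for every $M$
\[
\E T=nr^jI_P(M)+O(1),\qquad \operatorname{Var}T=O(n).
\]
In particular, $I_P(M)$ can be estimated consistently when $j<d/2$.
\end{thm}

The weight-two case is essentially due to Hayashi, Nomoto and Suzuki \cite{HNS}, who estimate total scalar curvature from paths and triangles. At bounded degree their consistency condition $n^2r^{d+4}\to\infty$ reads $d>4$. Theorem~\ref{thm:main}(a) shows that for $d=2,3$ no subcritical estimator can do this.

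The closest earlier results in the direction of (a) are the laws of large numbers of Auffinger, Lerario and Lundberg \cite{ALL} and of Lerario and Mulas \cite{LM}. They show that the limiting proportions of component types do not depend on $M$. This concerns counts only up to $o(n)$, and it holds even when the manifolds can be distinguished. Reconstruction from denser graphs is studied in \cite{HJM}. Total variation bounds in growing dimension, against the Erd\H{o}s--R\'enyi graph, are studied in \cite{BDER} and its successors.

\subsection{Proof outline and structure of the paper}
The exponent $d/2$ has a simple origin. An invariant of weight $j$ shifts subgraph counts by $nr^j\asymp n^{1-j/d}$, and these counts fluctuate by $\sqrt n$. The difficulty is that a test may use the entire list of components. This list contains large components whose isomorphism type occurs only once, and neighbouring components are dependent.

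We encode the law of the list as an element $Z$ of a Banach algebra of power series. Common component types are recorded by Fourier variables and all other types by formal variables. After the preliminaries of Section~\ref{sec:prelim}, Section~\ref{sec:smooth} shows that the law of the graph in a small chart is, up to an error $r^{d+1}$, a polynomial in the Taylor coefficients of the metric. Section~\ref{sec:polymer} writes $\log Z$ as an integral over $M$ of local terms. The terms of weight at most $d/2$ agree for $M_1$ and $M_2$. The remaining terms need not have small total norm. However, Section~\ref{sec:hide} shows that they are hidden by the rest of the graph: a local perturbation could have occurred at any of $k$ places, and averaging over these gains a factor $k^{-1/2}$. Section~\ref{sec:proof} completes the proof of (a). Section~\ref{sec:alg} proves Theorem~\ref{thm:estimate} and (b) by a rigidity argument.

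Several tools are classical. We use the polymer model of Gruber and Kunz \cite{GK} and Dobrushin's induction on ratios \cite{Dob}. Combining such expansions with Fourier inversion goes back to Dobrushin and Tirozzi \cite{DT}, and operator-norm bounds for total variation to Le Cam \cite{LC}. Comparing polynomial approximations at dyadic scales is Campanato's device \cite{Cam}, and the use of equilibrium stresses comes from rigidity theory \cite{Con}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:alg} we assume the hypotheses of Theorem~\ref{thm:main}(a), and $M$ denotes either manifold. Fix $\eps>0$, small in terms of $d$, and let $n$ be large. Constants $C$ may depend on $M_1,M_2,\Delta,\eps$, while constants $C_d$ depend only on $d$. We write $f\la g$ for $f\le n^{C_d\eps}g$. This notation absorbs constants and powers of $\log n$.

\subsection{Riemannian manifolds}
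Let $\alpha_d$ be the volume of the Euclidean unit ball and $\lambda_*=\Delta/\alpha_d$. The volume of $B_M(x,t)$ has an expansion $\alpha_dt^d(1+\sum_{j\ge2}t^jP_j(x))$, where $P_j$ is a curvature polynomial of weight $j$ \cite{Gray}. The radius $r_i$ solves $\Delta=(n-1)\int\vol B_{M_i}(x,r_i)\,dx$. Put $r=r_1$, $\lambda=nr^d$ and $j_0=\lfloor d/2\rfloor+1$. Then
\begin{equation}\label{eq:radii}
\lambda=\lambda_*+O(r^2),\qquad r_2/r_1=1+O(r^{j_0}).
\end{equation}
Only the second estimate uses the hypothesis on $M_1$ and $M_2$.

From now on we multiply all distances by $1/r$. Both manifolds then have volume $n/\lambda$. The connection radius is $1$ on $M_1$ and $1+O(r^{j_0})$ on $M_2$.

\subsection{Poisson processes and subcritical percolation}
Let $X$ be a Poisson process of intensity $\lambda$ on $M$ or on $\R^d$. In $\R^d$ the connection radius is $1$. For a finite set $\Gamma$, let $N(\Gamma)$ be the set of points within the connection radius of $\Gamma$, and put $X_\Gamma=\Gamma\cup(X\setminus N(\Gamma))$. The multivariate Mecke equation \cite[Theorem~4.4]{LP} gives
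\begin{equation}\label{eq:mecke}
\E\sum_\Gamma F(\Gamma,X)=\int\E F(\Gamma,X_\Gamma)\,\rho(d\Gamma).
\end{equation}
The sum is over finite unions of components of $X$. The measure $\rho$ is $e^{-\lambda\vol N(\Gamma)}\lambda^k\,dx_1\cdots dx_k/k!$ on $k$-point sets, and has unit mass at $\emptyset$.

Since $\Delta<\Delta_c$, in $\R^d$ at intensity $\lambda_*$ the number of vertices in the component of an added point has an exponential tail \cite[Section~10.1]{Pen}. On a ball of fixed radius in $M$, the graph converges in total variation to this Euclidean model, uniformly in the centre. By packing, a ball of fixed radius meets boundedly many components.

Given $K$, call a connected graph \emph{common} if it has at most $K$ vertices and is the graph of a subset of $\R^d$ with no two points at distance exactly $1$. Call all other connected graphs \emph{rare}. Connected induced subgraphs of common graphs are common.

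\subsection{Cells}
Given $L\ge10$, a \emph{cell structure} $\cC$ is a partition of the space into Borel sets of diameter at most $dL$, such that each ball of radius $L$ meets at most $C_d$ cells. Two cells are adjacent if they are within distance $2$. We identify a set $A$ of cells with its union, and write $|A|$ for the number of cells. Degrees in the graph of cells are bounded in terms of $d$, so we may fix $B=B(d)$ with
\begin{equation}\label{eq:B}
\sum_{A\ni Q,\ A\text{ connected}}100^{|A|}e^{-B|A|}\le\frac1{100}\qquad\text{for every cell }Q.
\end{equation}

The \emph{support} $S(\kappa)$ of a component $\kappa$ consists of the cells it meets and their neighbours. It is connected and contains $N(\kappa)$. For a set $\cS$ of components let $S(\cS)=\bigcup_{\kappa\in\cS}S(\kappa)$. Put $\omega(\kappa)=3$ for rare $\kappa$ and $\omega(\kappa)=\omega_0\in(0,1)$ for common $\kappa$, and define
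\[
\Omega_A=\sum_{\cS:\,S(\cS)=A}\ \prod_{\kappa\in\cS}\omega(\kappa),\qquad
\cR_A=\#\{\text{rare components meeting }A\}.
\]
Let $q=\lceil1/\eps\rceil$.

\begin{lem}\label{lem:moments}
There are $L,K,\omega_0$ such that, for all large $n$, every cell structure, every finite set $A$ of cells and every Borel set $U$, the graph on $X\cap U$ satisfies
\[
\|\Omega_A\|_{L^q}\le e^{-B|A|},\qquad \E\,2^{\cR_A}\le e^{|A|},\qquad \P(\cR_A=0)\ge2^{-|A|}.
\]
\end{lem}
\begin{proof}
Let $\kappa_y$ be the component of $y$ in $X\cup\{y\}$. Call a cell bad if a path joins it to a vertex at distance more than $L$ from it. This event is determined within distance $L+2$ of the cell. By the exponential tail and local convergence, for large $n$ its probability is at most some $p(L)$ with $p(L)\to0$ as $L\to\infty$.

If $\kappa_y$ meets at least $k\ge C_d$ cells, then all of them are bad in $X\cup\{y\}$. Hence $y$ lies in a connected set of $k$ cells, of which at least $k/C_d$ are bad in $X$ and have disjoint determining regions. This has probability at most $C_d^kp(L)^{k/C_d}$. We may therefore fix $L$ so that $\E e^{2q(B+1)|S(\kappa_y)|}$ is bounded uniformly.

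Put $\gamma(\kappa)=(1+\omega(\kappa)e^{(B+1)|S(\kappa)|})^q-1$. The probability that $\kappa_y$ is rare is arbitrarily small once $K$ and then $n$ are large. By Cauchy--Schwarz we may fix $K$ and $\omega_0$ so that $\lambda\int_Q\E\gamma(\kappa_y)\,dy\le1/2$ for each cell $Q$. Since $\gamma$ is increasing under inclusion, for every $U$ the components of $X\cap U$ satisfy
\[
\E\sum_{\kappa\cap Q\ne\emptyset}\gamma(\kappa)\le\frac12 .
\]
By \eqref{eq:mecke}, given that $\kappa$ is a component, the other points form a Poisson process on $U\setminus N(\kappa)$. So the expected sum of $\gamma(\kappa_1)\cdots\gamma(\kappa_k)$ over ordered tuples of distinct components meeting $A$ is at most $(|A|/2)^k$. It follows that
\[
\E\prod_{\kappa\cap A\ne\emptyset}(1+\gamma(\kappa))\le e^{|A|/2}.
\]
If $S(\cS)=A$ then $|A|\le\sum_{\kappa\in\cS}|S(\kappa)|$. Hence $\Omega_A^q\le e^{-q(B+1)|A|}\prod_{\kappa\cap A\ne\emptyset}(1+\gamma(\kappa))$, which gives the first bound. As $\gamma\ge1$ on rare components, we also get the second bound, and $\P(\cR_{\{Q\}}=0)\ge1/2$. The events $\{\cR_{\{Q\}}=0\}$ are decreasing, so the Harris inequality gives the third.
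\end{proof}

We fix these values of $L,K,\omega_0$.

\section{Smoothness of the local law}\label{sec:smooth}

Let $\ell\asymp\log^2n$ be an odd multiple of $L/2$. Tile $\Lambda=[-\ell,\ell]^d$ by cubes of side $L$. Let $Q_0$ be the central cube, and $\cC_0$ the set of cubes not touching $\partial\Lambda$.

A nearly Euclidean metric $g$ and a connection radius define a random \emph{decorated graph} as follows. Take a Poisson process of intensity $\lambda\,d\vol_g$ in $\Lambda$, number its points at random, and form the graph. Label each vertex by its cube. Independently \emph{mark} each vertex $y\in Q_0$ with probability $\frac12(\det g(y))^{-1/2}$. Finally, forget the positions.

Let $c$ be a vector consisting of symmetric matrices $c_\alpha$ for $2\le|\alpha|\le d$, and one further coordinate $c_*$, to which we give weight $j_0$. Let $\P_c$ be the law of the decorated graph for the metric $g_c=I+\sum c_\alpha y^\alpha$ and the radius $1+c_*$. Write $d_c$ for the distance of $g_c$, and $|c|$ for the largest modulus of a coordinate.

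A point $x\in M$ and a frame $e$ give a normal chart and a law $\P_{x,e}$. They also give a vector $c(x,e)$, made of the Taylor coefficients of the rescaled metric and the connection radius minus one. Each coordinate of weight $j$ has modulus at most $(C_0r)^j$, for a constant $C_0\ge1$. On the chart the true metric differs from $g_{c(x,e)}$ by $O((r\ell)^{d+1})$, so
\begin{equation}\label{eq:truncate}
\|\P_{x,e}-\P_{c(x,e)}\|_1\la r^{d+1}.
\end{equation}

\begin{prop}\label{prop:smooth}
For $r\le s\le n^{-2\eps}$ there is a polynomial $h_s(c)$ of degree at most $q$, whose coefficients are real functions of the decorated graph, with the following properties. For complex $c$ with $|c|\le s^2$ we have $|h_s(c)|\le1/2$. For real $c$ with $|c|\le s^2$ we have
\[
\|\P_c-(1+h_s(c))\P_0\|_1\la s^{d+1}.
\]
\end{prop}

\begin{proof}
The idea is to move the points, as $c$ varies, so that the decorated graph does not change. This is possible outside a small set of degenerate configurations.

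We may discard configurations with more than $\ell^{d+1}$ points, which have probability at most $e^{-\ell}$. Fix the number $k$ of points and write $\mathbf x=(x_1,\dots,x_k)$. The \emph{constraints at $j$} are the functions
\[
f_{ij}=d_c(x_i,x_j)^2-(1+c_*)^2\quad(i\ne j),\qquad \cos(\pi x_j^{(u)}/L)\quad(1\le u\le d).
\]
The latter vanish on the faces of the cubes. Rescaling $\Lambda$ to a unit cube shows that all constraints are smooth in $(\mathbf x,c)$, with derivatives of any fixed order bounded by $\ell^C$. Let $\bB_j$ be the matrix with one row $(\nabla_{x_j}f_a,\ f_ae_a)$ for each constraint $f_a$ at $j$, where the $e_a$ are standard basis vectors indexed by these constraints. Put $\sigma=n^\eps s$.

\emph{Step 1: degenerate configurations.} Take $c=0$ and $x_1,\dots,x_k$ independent and uniform. We claim that, with probability at least $1-\ell^C\sigma^{d+1}$, every $\bB_j$ has least singular value greater than $3\sigma$.

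If this fails at $j$, there is a unit vector $\mu$ with $|\sum_a\mu_a\nabla_{x_j}f_a|\le3\sigma$ and $|\mu_af_a|\le3\sigma$ for all $a$. The $d$ face rows are orthogonal, with norms bounded below. Hence $|\mu_a|\ge\ell^{-C}$ for some $a=ij$. It follows that $|f_{ij}|\le\ell^C\sigma$ and $x_j-x_i\in\ell^C\mathcal K$, where
\[
\mathcal K=[-\sigma,\sigma]^d+\sum_{b\ne ij}[-m_b,m_b]\,\nabla_{x_j}f_b,\qquad m_b=\min(1,\sigma/|f_b|).
\]
The convex set $\mathcal K$ contains $0$ and does not depend on $x_i$. In polar coordinates, its dilate $\ell^C\mathcal K$ meets the shell $\{y:||y|^2-1|\le\ell^C\sigma\}$ in volume at most $\ell^{C'}\sigma\vol\mathcal K$. The volume formula for a sum of segments gives
\[
\vol\mathcal K\le\ell^C\sum_{|J|\le d}\sigma^{d-|J|}\prod_{b\in J}m_b .
\]
Given $x_j$, the variables $m_b$ of the pair constraints are independent, with means at most $C\sigma\log(1/\sigma)$. Those of the face constraints depend on distinct coordinates of $x_j$, and obey the same bound. Thus $\E\vol\mathcal K\le\ell^C\sigma^d$. A union bound over $i,j$ proves the claim.

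The least singular values are $\ell^C$-Lipschitz in $\mathbf x$. Mollifying an indicator therefore gives a smooth function $\phi(\mathbf x)\in[0,1]$ that equals $1$ off the degenerate set and has derivatives of order $u$ at most $(\ell^C/\sigma)^u$. We can arrange that on its support every $\bB_j$ has least singular value at least $\sigma$ for all real $|c|\le s^2$, because $\ell^Cs^2=o(\sigma)$.

\emph{Step 2: vector fields.} On the support of $\phi$ consider the right inverse $\bB_j^{\mathsf T}(\bB_j\bB_j^{\mathsf T})^{-1}$. As a function of $\bB_j$, it extends holomorphically to perturbations of norm $\sigma/4$, with norm $O(1/\sigma)$. So its derivatives of order $u$ in $(\mathbf x,c)$ are at most $\ell^C\sigma^{-1-u}$.

For $i<j$, the first $d$ entries of the column indexed by $ij$ define a vector field $v^{ij}$ that moves only $x_j$. For every constraint $f_a$ at any vertex, $v^{ij}\cdot\nabla f_a-\one_{\{f_a=f_{ij}\}}$ is a smooth multiple of $f_a$. For a coordinate derivative $\partial$ in $c$, put
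\[
v_\partial=-\sum_{i<j}(\partial f_{ij})\,v^{ij}.
\]
Then $(\partial+v_\partial\cdot\nabla)f_a$ is a smooth multiple of $f_a$. The local flow of $\partial+v_\partial\cdot\nabla$ thus preserves the sign of every constraint.

\emph{Step 3: Taylor expansion.} For a decorated graph $\cG$ on $k$ vertices, let $S_c(\cG)\subset\Lambda^k$ be the set of configurations with its edges and cube labels. Then $\P_c(\cG)=\int_{S_c(\cG)}p_c\,d\mathbf x$. Here $p_c$ is the Poisson density times the probability of the marks. It is smooth on the relevant product of cubes, it is at most $2p_0$, and its derivatives are at most $\ell^Cp_0$. By Step 1, replacing $p_c$ by $\phi p_c$ changes $\P_c$ by $\la s^{d+1}$ in norm.

By Step 2 and a change of variables, for smooth $\psi$ supported within the support of $\phi$,
\[
\partial\int_{S_c(\cG)}\psi\,d\mathbf x=\int_{S_c(\cG)}\big(\partial\psi+\operatorname{div}(\psi v_\partial)\big)\,d\mathbf x .
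\]
Iterating from $\psi=\phi p_c$ gives $\partial^\beta\int_{S_c(\cG)}\phi p_c=\int_{S_c(\cG)}\psi_\beta$, with $|\psi_\beta|\le(\ell^C/\sigma^2)^{|\beta|}p_0$ for $1\le|\beta|\le q+1$. Define
\[
h_s(c)(\cG)=\frac1{\P_0(\cG)}\sum_{1\le|\beta|\le q}\frac{c^\beta}{\beta!}\int_{S_0(\cG)}\psi_\beta|_{c=0}\,d\mathbf x,
\]
and set it to zero if $\P_0(\cG)=0$ or $k>\ell^{d+1}$. Since $s^2/\sigma^2=n^{-2\eps}$, we have $|h_s(c)|\le\ell^Cn^{-2\eps}\le1/2$. The Taylor remainder, summed over $\cG$, is at most $\ell^Cn^{-2\eps(q+1)}\le n^{-2}\le s^{d+1}$.
\end{proof}

Put $s_1=2C_0r$ and $h_{x,e}=h_{s_1}(c(x,e))$. Together with \eqref{eq:truncate}, the proposition gives
\begin{equation}\label{eq:local-law}
\|\P_{x,e}-(1+h_{x,e})\P_0\|_1\la r^{d+1}.
\end{equation}

We extend the cubes of the chart at $(x,e)$ to a cell structure on $M$, using Voronoi cells of a maximal $L$-separated set outside the chart. For $A\subset\cC_0$, the variable $\Omega_A$ is a function of the decorated graph. Suppose that $\nu$ is a complex measure on decorated graphs with $|\nu|\le C(\P_0+\P_{x,e})$ and $\|\nu\|_1\le\delta$, where $\delta\ge r^{d+1}$. H\"older's inequality and Lemma~\ref{lem:moments} give
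\begin{equation}\label{eq:holder}
\int\Omega_A^p\,d|\nu|\le C\delta^{1-p/q}e^{-pB|A|}\la\delta\,e^{-pB|A|}\qquad(p=1,2).
\end{equation}

\section{The generating function of the components}\label{sec:polymer}

\subsection{Reducing to a generating function}
Take one commuting variable $Y_H$ for each rare isomorphism type $H$. Let $\A$ be the algebra of complex power series in these variables with absolutely summable coefficients. With the sum of the absolute values of the coefficients as norm, $\A$ is a commutative Banach algebra.

Let $m$ be the number of common types. To a component $\kappa$ associate $v(\kappa)\in\Z^m$. Its first coordinate is $|\kappa|$. Its other coordinates are indexed by the common types with at least two vertices, and indicate whether $\kappa$ has that type. Put $W(X)=\sum_\kappa v(\kappa)$. For $\theta\in[-\pi,\pi]^m$, let $a(\kappa)=e^{\ii\theta\cdot v(\kappa)}$ if $\kappa$ is common, and $a(\kappa)=e^{\ii\theta\cdot v(\kappa)}Y_H$ if it has rare type $H$. Define
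\[
a(X)=\prod_\kappa a(\kappa),\qquad Z_i(\theta)=\E\,a(X)\quad\text{for }X\text{ on }M_i .
\]
Note that $\|a(X)\|=1$. Adding or removing one point changes $W$ by $O(1)$.

\begin{lem}\label{lem:invert}
We have
\[
\TV_n(M_1,M_2)\le C(\log n)^{2m}\sup_{|\theta|\le n^{-1/2}\log n}\|Z_1(\theta)-Z_2(\theta)\|+e^{-(\log n)^2/C}.
\]
\end{lem}
\begin{proof}
We first show that $\|Z_i(\theta)\|\le e^{-n|\theta|^2/C}$. Choose $n/C$ disjoint balls of radius $K+3$. Call a ball sealed if all its points lie within $K+1$ of its centre and form at most one component, which is common. Condition on which balls are sealed and on the configuration outside the sealed balls. Their contents are then independent. Each is empty with probability at least $1/C$, and has any given common type with probability at least $1/C$. The vectors $v(\kappa)$ of the common types generate $\Z^m$. So each sealed ball contributes a scalar factor of modulus at most $1-|\theta|^2/C$. The balls are sealed independently, each with probability at least $1/C$, and the bound follows.

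The graphs are exchangeable, so it suffices to compare their isomorphism classes. Such a class is determined by $W$ and the monomial of rare components. The $n$-point model is the Poisson model conditioned on the first coordinate of $W$ being $n$, an event of probability at least $1/(C\sqrt n)$. By the bounded differences inequality, in both $n$-point models $W$ lies in a fixed set of $O((\sqrt n\log n)^{m-1})$ values, except with probability $e^{-(\log n)^2/C}$.

By Fourier inversion, each such value contributes at most $C\sqrt n\int\|Z_1-Z_2\|\,d\theta$ to the total variation distance. Split this integral at $|\theta|=n^{-1/2}\log n$, and use the first paragraph on the outer part.
\end{proof}

From now on we fix $\theta$ with $|\theta|\le n^{-1/2}\log n$. All estimates are uniform in $\theta$. Put $u_\kappa=a(\kappa)-1$, so that $\|u_\kappa\|\le\omega(\kappa)$.

\subsection{Polymers}
Given weights $w(A)\in\A$ on the connected sets of cells, let
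\[
\Xi_w(\mathcal D)=\sum_{\{A_1,\dots,A_k\}}w(A_1)\cdots w(A_k),\qquad R_w(A)=\Xi_w(\cC\setminus A)\,\Xi_w(\cC)^{-1}.
\]
The sum is over families of disjoint connected subsets of $\mathcal D\subset\cC$, including the empty family.

\begin{lem}\label{lem:polymer}
If $\|w(A)\|\le2e^{-B|A|}$ for all $A$, then every $\Xi_w(\mathcal D)$ is invertible and $\|R_w(A)\|\le2^{|A|}$. Let $w'$ obey the same bound, and let $\eta:\cC\to(0,\infty)$ change by at most a factor $2$ between adjacent cells. If $\|w(A)-w'(A)\|\le e^{-B|A|}\max_A\eta$ for all $A$, then
\[
\|R_w(A)-R_{w'}(A)\|\le|A|2^{|A|}\max_A\eta .
\]
\end{lem}
\begin{proof}
We prove by induction on $|\mathcal D|$ that, for $Q\in\mathcal D$, the ratio $\Xi_w(\mathcal D\setminus Q)/\Xi_w(\mathcal D)$ exists, has norm at most $2$, and changes by at most $\eta(Q)$ when $w$ is replaced by $w'$. The lemma follows by multiplying $|A|$ such ratios.

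Splitting according to the set that contains $Q$ gives
\[
\Xi_w(\mathcal D)=\Xi_w(\mathcal D\setminus Q)(1+x),\qquad x=\sum_{Q\in A\subset\mathcal D}w(A)\frac{\Xi_w(\mathcal D\setminus A)}{\Xi_w(\mathcal D\setminus Q)}.
\]
Each fraction is a product of $|A|-1$ earlier ratios, so $\|x\|\le1/2$ by \eqref{eq:B}. Since $\max_A\eta\le2^{|A|}\eta(Q)$, we also get
\[
\|(1+x)^{-1}-(1+x')^{-1}\|\le4\|x-x'\|\le4\sum_{A\ni Q}e^{-B|A|}4^{|A|}(1+2|A|)\,\eta(Q)\le\eta(Q).\qedhere
\]
\end{proof}

\subsection{The logarithm is an integral of local terms}
For $z\in[0,1]$ let $Z(z)=\E\prod_\kappa(1+zu_\kappa)$, so that $Z(0)=1$ and $Z(1)=Z_i$. Fix $(x,e)$, with its cell structure and marks. Let $\chi(\kappa)$ be twice the proportion of marked vertices in $\kappa$. Call a nonempty set of components \emph{linked} if it cannot be split into two nonempty parts with disjoint supports. Summing over linked $\cS$ with $S(\cS)=A$, define
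\[
\xi_A=\sum_{\cS}z^{|\cS|}\prod_{\kappa\in\cS}u_\kappa,\qquad
\xi_A^*=\sum_{\cS}\Big(\sum_{\kappa\in\cS}\chi(\kappa)\Big)z^{|\cS|-1}\prod_{\kappa\in\cS}u_\kappa .
\]
These depend only on the marked configuration in $A$. For $A\subset\cC_0$ they are functions of the decorated graph. We have $\|\xi_A\|\le\Omega_A$. Also $\|\xi_A^*\|\le C\Omega_A$, since boundedly many components meet $Q_0$, and $\xi_A^*=0$ unless $Q_0\in A$. Put $w(A)=\E\xi_A$ and
\begin{equation}\label{eq:Phi}
\Phi(x,e)=\int_0^1\sum_A\E[\xi_A^*]\,R_w(A)\,dz .
\end{equation}

For a complex function $h$ of the decorated graph with $|h|\le1/2$, we define $\Phi[h]$ by the same formula with different weights. For $A\subset\cC_0$ we replace $\E\xi_A$ and $\E\xi_A^*$ by $\E_0[(1+h)\xi_A]$ and $\E_0[(1+h)\xi_A^*]$. For all other $A$ we replace them by zero. The element $\Phi[h]$ does not depend on $M$, $x$ or $e$.

\begin{lem}\label{lem:log}
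With $de$ the uniform probability measure on frames,
\[
Z_i=\exp\Big(L^{-d}\int_{M_i}\int\Phi(x,e)\,de\,dx\Big),\qquad\text{and}\qquad \|\Phi(x,e)-\Phi[h_{x,e}]\|\la r^{d+1}.
\]
\end{lem}
\begin{proof}
Expand the product defining $Z(z)$ as a sum over sets of components, and split each set into its maximal linked subsets. These have disjoint supports. Independence gives $Z(z)=\Xi_w(\cC)$, which is invertible by Lemmas~\ref{lem:moments} and~\ref{lem:polymer}. Hence $Z(1)=\exp\int_0^1Z'(z)Z(z)^{-1}dz$. The same expansion gives
\begin{equation}\label{eq:root}
\E\sum_\kappa\chi(\kappa)u_\kappa\prod_{\kappa'\ne\kappa}(1+zu_{\kappa'})=\sum_A\E[\xi_A^*]\,\Xi_w(\cC\setminus A).
\end{equation}

Given $X$, the mean of $\chi(\kappa)$ is the average over $\kappa$ of the function $\chi_{x,e}=\one_{Q_0}(\det g)^{-1/2}$, read in the chart. Geodesic flow preserves Liouville measure. So for continuous $f$,
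\[
\iint\Big(\int_M\chi_{x,e}f\Big)\,de\,dx=\int_{Q_0}\iint f(\exp_x(ey))\,de\,dx\,dy=L^d\int_Mf .
\]
Thus $\iint\chi_{x,e}\,de\,dx=L^d$ almost everywhere, and the integral of \eqref{eq:root} over $(x,e)$ is $L^dZ'(z)$. This proves the first statement.

For the second, compare the two systems of weights. By \eqref{eq:local-law} and \eqref{eq:holder}, for $A\subset\cC_0$ they differ by at most $\delta e^{-B|A|}$, with $\delta\la r^{d+1}$. Apply Lemma~\ref{lem:polymer} with $\eta(Q)=\delta+2^{-\operatorname{dist}(Q,\,\cC\setminus\cC_0)}$, the distance being taken in the graph of cells. The starred weights likewise differ by at most $Ce^{-B|A|}\max_A\eta$. Summing \eqref{eq:Phi} with \eqref{eq:B} bounds the difference by $C\eta(Q_0)\la r^{d+1}$.
\end{proof}

\section{Hiding a local perturbation}\label{sec:hide}

In this section $X$ is the process on $M_1$. For a Borel set $U\subset M_1$ and $b\in\A$, let $[b]_U$ be the infimum of $\E\|G\|$ over integrable $\A$-valued functions $G$ of $X\cap U$ such that
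\[
b\;\E[a(X)\mid X\setminus U]=\E[G\,a(X)\mid X\setminus U].
\]
We then say that $G$ \emph{represents} $b$. This is a seminorm, with $[b]_U\le\|b\|$ and $[bb']_U\le[b]_U\|b'\|$.

Suppose that $U_1,\dots,U_j$ are disjoint, and that $G_i$ represents $b$ on $U_i$. Conditioning outside one set at a time gives $b^jZ_1=\E[G_1\cdots G_j\,a(X)]$. The $G_i$ are independent, so
\begin{equation}\label{eq:product}
\|b^jZ_1\|\le[b]_{U_1}\cdots[b]_{U_j}.
\end{equation}

\begin{lem}\label{lem:hide}
Let $U$ be a union of $k$ disjoint balls of radius $d\ell$. Let $f$ be a function of the decorated graph with $|f|\le2$ and $\E_0|f|\le\delta$, where $\delta\ge r^{d+1}$. For $A\subset\cC_0$ and $z\in[0,1]$, the element $b=\E_0[f\xi_A^*]$ satisfies
\[
[b]_U\la4^{|A|}e^{-B|A|}\big(\sqrt{\delta/k}+r^{d+1}\big).
\]
\end{lem}

\begin{proof}
We may assume that $\delta\le2$.

\emph{Step 1: moving $b$ into each ball.} Choose a chart at the centre of the $i$th ball. Let $\P_i$ and $h_i$ be the law and the function in \eqref{eq:local-law} for this chart. Put $f_i=f/(1+h_i)$ and $b_i=\E_i[f_i\xi_A^*]$. Then $\E_i|f_i|\la\delta$, and \eqref{eq:holder} gives
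\begin{equation}\label{eq:transfer}
\|b_i-b\|\la r^{d+1}e^{-B|A|},\qquad \|b\|+\|f_i\Omega_A\|_{L^2(\P_i)}\la\sqrt\delta\,e^{-B|A|}.
\end{equation}

\emph{Step 2: inserting components.} Work in the $i$th chart. Let $\Gamma$ range over unions of rare components with supports in $A$. Write $\#\Gamma$ for the number of these components and $Y^\Gamma$ for the product of their variables. Expanding $u_\kappa=a(\kappa)-1$ for each rare $\kappa$ gives
\[
f_i\xi_A^*=\sum_\Gamma\phi(\Gamma)Y^\Gamma,\qquad \sum_\Gamma2^{\#\Gamma}|\phi(\Gamma)|\le C|f_i|\Omega_A,
\]
with random scalars $\phi(\Gamma)$. This is why we took $\omega=3$ on rare components. Let $\bar\phi(\Gamma)$ be the expectation of $\phi(\Gamma)$ in the marked configuration $X_\Gamma$. By \eqref{eq:mecke}, $b_i=\int\bar\phi(\Gamma)Y^\Gamma\rho(d\Gamma)$.

Let $\cE_i=\{\cR_A=0\}$ and $p_i=\P(\cE_i)\ge2^{-|A|}$. On $\cE_i$, deleting the points in $N(\Gamma)\subset A$ affects only common components, and their remaining pieces are common. So the rare components of $X_\Gamma$ are exactly those of $X$ and those of $\Gamma$. In other words, on $\cE_i$,
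\[
Y^\Gamma a(X)=e^{\ii\theta\cdot(W(X)-W(X_\Gamma))}\,a(X_\Gamma).
\]
Define
\[
\tau(\Gamma,X_\Gamma)=\E\big[\one_{\cE_i}e^{\ii\theta\cdot(W(X)-W(X_\Gamma))}\,\big|\,X\setminus N(\Gamma)\big],\qquad F_i=\sum_\Gamma\bar\phi(\Gamma)\,\tau(\Gamma,X).
\]
We have $|\tau|\le1$. Both $\cE_i$ and $F_i$ are determined by the points within distance $K+1$ of $A$, which lie in the $i$th ball. Using \eqref{eq:mecke} inside that ball, now from right to left, we obtain
\begin{equation}\label{eq:insert}
b_i\,\E[\one_{\cE_i}a(X)\mid X\setminus U]=\E[F_i\,a(X)\mid X\setminus U].
\end{equation}

\emph{Step 3: moments of $F_i$.} The sum defining $F_i$ has at most $2^{\cR_A}$ terms. Apply Cauchy--Schwarz, then \eqref{eq:mecke} with Lemma~\ref{lem:moments} on the complement of $N(\Gamma)$, and then Jensen's inequality:
\begin{equation}\label{eq:F2}
\E|F_i|^2\le\E\Big[2^{\cR_A}\sum_\Gamma|\bar\phi(\Gamma)|^2\Big]\le e^{|A|}\int2^{\#\Gamma}|\bar\phi(\Gamma)|^2\rho(d\Gamma)\le Ce^{|A|}\|f_i\Omega_A\|_2^2 .
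\end{equation}

Next consider the scalar
\[
\gamma_i=\frac{\E F_i}{p_i}=\int\bar\phi(\Gamma)\,\E\big[e^{\ii\theta\cdot(W(X)-W(X_\Gamma))}\mid\cE_i\big]\,\rho(d\Gamma).
\]
Since $|W(X)-W(X_\Gamma)|\le C(|\Gamma|+|X\cap\Lambda|)$, the conditional expectation differs from $1$ by at most $Cp_i^{-1}|\theta|(|\Gamma|+\ell^d)$. Moreover, $\int\bar\phi\,d\rho$ is the value of $b_i$ when every $Y_H$ is set to $1$. Under this substitution $|u_\kappa|\le C|\theta||\kappa|$. Using this for one factor in each term bounds $|\xi_A^*|$ by $C|\theta||X\cap\Lambda|\Omega_A$. Therefore
\begin{equation}\label{eq:F1}
|\gamma_i|\le C2^{|A|}|\theta|\,\E\big[|f_i|\Omega_A(|X\cap\Lambda|+\ell^d)\big]\la2^{|A|}n^{-1/2}\|f_i\Omega_A\|_2 .
\end{equation}

\emph{Step 4: averaging over the balls.} By \eqref{eq:insert}, the function
\[
G_i=\frac{F_i-\E F_i}{p_i}+b_i\Big(1-\frac{\one_{\cE_i}}{p_i}\Big)
\]
represents $b_i-\gamma_i$. So $k^{-1}\sum_iG_i$ represents $k^{-1}\sum_i(b_i-\gamma_i)$. In $G_i$ we may replace $b_i$ by $b$, at a cost of $2\|b_i-b\|$ in expected norm. What remains involves two averages of independent centred scalars. Hence
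\[
[b]_U\le2^{|A|}k^{-1/2}\big(\max_i\|F_i\|_2+\|b\|\big)+\max_i|\gamma_i|+3\max_i\|b_i-b\| .
\]
Now use \eqref{eq:transfer}, \eqref{eq:F2}, \eqref{eq:F1} and $k\le n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(a)}\label{sec:proof}

We first separate the terms of low weight from a remainder that can be hidden.

\begin{prop}\label{prop:expand}
There is a polynomial $\Pi(c)$ with coefficients in $\A$, all of whose monomials have weight at most $d/2$, with the following property. For both manifolds, all $(x,e)$, and all $U$ as in Lemma~\ref{lem:hide}, the remainder $E=\Phi(x,e)-\Pi(c(x,e))$ satisfies
\[
\|E\|\la r^{(d+1)/2},\qquad [E]_U\la r^{(d+1)/2}k^{-1/2}+r^{d+1}.
\]
\end{prop}
\begin{proof}
Let $s$ run over $s_1,2s_1,4s_1,\dots$ up to $n^{-2\eps}$. For the largest such $s$, put $h_{2s}=0$. Define $\Psi_s(c)=\Phi[h_s(c)]-\Phi[h_{2s}(c)]$, which is holomorphic on $\{|c|<s^2\}$. By Lemma~\ref{lem:log}, it suffices to treat
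\[
\Phi[h_{x,e}]=\Phi[0]+\sum_s\Psi_s(c(x,e)).
\]

For real $|c|\le s^2$, Proposition~\ref{prop:smooth} gives
\begin{equation}\label{eq:dyadic}
\E_0|h_s(c)-h_{2s}(c)|\la s^{d+1}.
\end{equation}
For the largest $s$ this is trivial, since then $1\la s^{d+1}$. The polynomials have bounded degree, so interpolation on a fixed grid extends \eqref{eq:dyadic} to complex $|c|\le s^2$.

Write $h=h_s(c)$ and $h'=h_{2s}(c)$, and let $w,w'$ be their polymer weights. Then
\[
\Psi_s(c)=\int_0^1\sum_{Q_0\in A\subset\cC_0}\Big(\E_0[(h-h')\xi_A^*]\,R_w(A)+\E_0[(1+h')\xi_A^*]\,\big(R_w(A)-R_{w'}(A)\big)\Big)\,dz .
\]
By \eqref{eq:holder}, \eqref{eq:dyadic} and Lemma~\ref{lem:polymer} with constant $\eta$, we have $\|R_w(A)-R_{w'}(A)\|\la|A|2^{|A|}s^{d+1}$. We bound the two expectations in norm by \eqref{eq:holder}. We bound them in seminorm by Lemma~\ref{lem:hide}, with $\delta\la s^{d+1}$ for the first and $\delta=2$ for the second. Summing with \eqref{eq:B} gives
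\begin{equation}\label{eq:Psi}
\|\Psi_s(c)\|\la s^{d+1},\qquad [\Psi_s(c)]_U\la s^{(d+1)/2}k^{-1/2}+r^{d+1}.
\end{equation}

Let $\Pi_s$ be the part of the Taylor series of $\Psi_s$ of weight less than $j_0$, and put $\Pi=\Phi[0]+\sum_s\Pi_s$. Multiply each coordinate of $c(x,e)$ of weight $j$ by $\zeta^j$. All weights are at least $2$, so the result stays in $\{|c|<s^2\}$ for $|\zeta|<s/(C_0r)$. This radius is at least $2$. Apply Cauchy's estimates in $\zeta$, which hold for any continuous seminorm. They show that $(\Psi_s-\Pi_s)(c(x,e))$ obeys the bounds \eqref{eq:Psi} multiplied by $2(C_0r/s)^{j_0}$. Since $j_0\ge(d+1)/2$ and there are $O(\log n)$ scales, summing over $s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
The polynomial $\Pi$ does not involve $c_*$, whose weight is $j_0$. Averaging any of its monomials over frames gives a curvature polynomial of weight at most $d/2$. Both manifolds were rescaled by the same factor, so $\iint\Pi(c(x,e))\,de\,dx$ is the same for both.

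By Lemma~\ref{lem:log} and Proposition~\ref{prop:expand}, we therefore have $Z_2=e^DZ_1$, where $D$ is $L^{-d}$ times the difference of the two integrals of $E$. The volume is $n/\lambda$, and $r^d\asymp1/n$. Hence
\[
\|D\|\la\sqrt{nr},\qquad [D]_U\la\sqrt{nr/k}.
\]

For $1\le j\le\sqrt n$, choose $j$ disjoint subsets of $M_1$, each a union of $k\ge n/(Cj\ell^d)$ disjoint balls of radius $d\ell$. By \eqref{eq:product}, $\|D^jZ_1\|\le(t\sqrt j)^j$, where $t\la\sqrt r$ does not depend on $j$. For $j>\sqrt n$, we have $\|D\|^j/j!\le(e\|D\|/\sqrt n)^j\le2^{-j}$. Thus
\[
\|Z_2-Z_1\|\le\sum_{j\ge1}\frac{(t\sqrt j)^j}{j!}+2^{1-\sqrt n}\la\sqrt r .
\]
Lemma~\ref{lem:invert} now gives $\TV_n(M_1,M_2)\le n^{-1/(2d)+C_d\eps}$ for large $n$. Since $\eps$ was arbitrary, the proof is complete.
\end{proof}

\section{Algorithmic implications}\label{sec:alg}

Now $\Delta>0$ is arbitrary, $c_*=0$, and $\lambda$ is a variable near $\lambda_*$. We restrict $c$ to the linear space on which $g_c(y)y=y$ for all $y$. By Gauss's lemma, this space contains every $c(x,e)$.

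Put
\[
V(x,y)=\lambda\vol_{g_c}\{x':d_c(x',x)\le1,\ d_c(x',y)\le1\}.
\]
This is the expected number of common neighbours of $x$ and $y$. For a configuration $\mathbf x=(x_0,\dots,x_p)$ with $x_0=0$, let
\[
\Theta(c,\lambda,\mathbf x)=\big(V(x_i,x_j)\big)_{0\le i\le j\le p}.
\]
The map $\Theta$ is invariant under the simultaneous action of $O(d)$ on $c$ and $\mathbf x$. We first show that, infinitesimally, it determines everything else.

\begin{lem}\label{lem:rigid}
There is a configuration $\mathbf x^\circ$ of distinct points in $\{|y|<1/2\}$, spanning $\R^d$, such that the kernel of $d\Theta$ at $(0,\lambda_*,\mathbf x^\circ)$ consists only of the infinitesimal rotations of $\mathbf x^\circ$.
\end{lem}
\begin{proof}
In flat space $V(x,y)$ is a function of $|x-y|^2/2$, with nonzero derivative when $0<|x-y|<2$. Let $\mu(x,y)$ be the variation of $V(x,y)$ under a perturbation $(\dot g,\dot\lambda)$ of the flat model, divided by this derivative. A vector $(\dot g,\dot\lambda,\dot{\mathbf x})$ in the kernel satisfies
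\[
\mu(x_i,x_j)+(x_i-x_j)\cdot(\dot x_i-\dot x_j)=0\qquad(i\ne j).
\]
Whenever $\sum a_i=0$ and $\sum a_ix_i=0$, multiplying by $a_ia_j$ and summing cancels the second term. This leaves
\begin{equation}\label{eq:stress}
\sum_{i\ne j}a_ia_j\,\mu(x_i,x_j)=0 .
\end{equation}
Each such equation is a linear condition on the finite-dimensional space of pairs $(\dot g,\dot\lambda)$. So we can choose a finite spanning configuration $\mathbf x^\circ$ whose equations imply \eqref{eq:stress} for every affine dependence among distinct points of $\{|y|<1/2\}$. We claim that then $\dot g=0$.

The function $\mu$ is defined for any polynomial symmetric tensor $\dot g$. It is linear in $(\dot g,\dot\lambda)$ and covariant under translations. If $\dot\lambda=0$ and $\dot g$ has zero linearized curvature, then $\dot g$ is the Lie derivative of the flat metric along a vector field $u$. In that case $\mu(x,y)=(x-y)\cdot(u(x)-u(y))$. This equals the variation of half the squared distance, and it satisfies \eqref{eq:stress}.

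Suppose that $\dot g\ne0$ has degree $j\ge2$. In normal coordinates the linearized curvature determines the perturbation, degree by degree. So the linearized curvature of $\dot g$ has degree exactly $j-2$. Differentiate \eqref{eq:stress} $j-2$ times with respect to a common translation of the points, and subtract a Lie derivative. We find that \eqref{eq:stress} holds for a perturbation
\[
\dot g_R(y)=-\tfrac13R(\cdot,y,\cdot,y),
\]
with some nonzero algebraic curvature tensor $R$ and some value of $\dot\lambda$.

Under $\dot g_R$, the variation of half the squared distance is $-\frac16R(x,y,x,y)$. Translating $\dot g_R$ changes it by a Lie derivative. Therefore
\[
\mu(x,y)=-\tfrac16R(x,y,x,y)+\nu(x-y)
\]
for an even function $\nu$, continuous away from $0$.

For a unit vector $v$, apply \eqref{eq:stress} to the points $0,\ sv,\ (s+t)v$, with coefficients $t,\ -s-t,\ s$. The curvature terms vanish, and we find that $t\mapsto\nu(tv)/t$ is additive. Thus $\nu$ is homogeneous of degree $2$ near $0$. Next apply \eqref{eq:stress} to $0,\ tu,\ tv,\ t(u+v)$, with $u,v$ independent and coefficients $1,-1,-1,1$. The terms involving $\nu$ are proportional to $t^2$. The other terms sum to a nonzero multiple of $t^4R(u,v,u,v)$. Hence $R(u,v,u,v)=0$ for all $u,v$. This gives $R=0$, a contradiction.

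So $\dot g=0$. The coordinate $V(x_0,x_0)$ then forces $\dot\lambda=0$. Finally, $\dot{\mathbf x}$ fixes $x_0$ and preserves all distances in a spanning configuration to first order. It is therefore an infinitesimal rotation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:estimate}]
For a connected rooted graph $H$ with $k+1$ vertices, let $t_H(c,\lambda)$ be $\lambda^k$ times the $g_c$-volume of the placements of $H$ that have the root at $0$ and all edges of length at most $1$. We will find a finite linear combination with
\begin{equation}\label{eq:combination}
\sum_H\beta_Ht_H(c,\lambda)=P(c)+O\big((|c|+|\lambda-\lambda_*|)^{d+1}\big).
\end{equation}

Take $\mathbf x^\circ$, with $p+1$ points, from Lemma~\ref{lem:rigid}. For a smooth function $F$, set
\begin{align*}
\Upsilon&=\prod_{i<j}V(x_i,x_j)\big(V(x_i,x_i)+V(x_j,x_j)-2V(x_i,x_j)\big),\\
J_F(c,\lambda)&=\lambda^p\int\Upsilon^N\,F(\Theta)\,\prod_{i=1}^pd\vol_{g_c}(x_i).
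\end{align*}
If $F$ is a polynomial, then $J_F$ is a linear combination of the $t_H$. Indeed, each factor $V(x_i,x_j)$ adds a new vertex adjacent to $i$ and $j$, and the factors in $\Upsilon$ make the resulting graph connected.

The function $V(x,x)$ is smooth. Put $\delta=\min(d_c(x,y),2-d_c(x,y))$. When $\delta>0$ the two unit spheres meet at an angle at least $\delta/C$. So $V(x,y)$ is smooth there, with derivatives of order up to $d+1$ bounded by $C\delta^{-C}$. The corresponding factor of $\Upsilon$ is $O(\delta)$, and it vanishes when $\delta\le0$. We may therefore fix $N$ so large that $J_F$ is $C^{d+1}$ near $(0,\lambda_*)$, with norm controlled by the $C^{d+1}$ norm of $F$ on a compact set.

We next find a smooth $F$ with $J_F=P(c)$ near $(0,\lambda_*)$. The group $O(d)$ acts freely near $\mathbf x^\circ$. By Lemma~\ref{lem:rigid}, $\Theta$ embeds a neighbourhood of $(0,\lambda_*,\mathbf x^\circ)$ in the quotient by this action. In flat space $\Theta$ determines all distances less than $2$. So if $(c,\lambda)$ is near $(0,\lambda_*)$ and $\Theta$ is near $\Theta(0,\lambda_*,\mathbf x^\circ)$, then $\mathbf x$ is near the orbit of $\mathbf x^\circ$. Take an invariant smooth function $b(\mathbf x)$ of integral $1$, supported very near this orbit. For $(c,\lambda)$ near $(0,\lambda_*)$, the invariant function
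\[
\frac{P(c)\,b(\mathbf x)}{\lambda^p\,\Upsilon^N\prod_{i=1}^p\sqrt{\det g_c(x_i)}}
\]
can then be written as $F(\Theta)$, with $F$ smooth and compactly supported. This gives $J_F=P(c)$.

Approximate $F$ by polynomials in $C^{d+1}$. The degree-$d$ Taylor polynomials at $(0,\lambda_*)$ of the corresponding integrals converge to $P$. These Taylor polynomials belong to the set of those attained by polynomial $F$. That set is a subspace of a finite-dimensional space, so it is closed and contains $P$. This proves \eqref{eq:combination}.

Let $T=\sum_H\beta_H\operatorname{inj}(H)$, where $\operatorname{inj}(H)$ counts the injective homomorphisms from $H$ to $G_M(n;r)$. Truncating the metric at degree $d$ costs $O(r^{d+1})=O(1/n)$. Hence $\E\operatorname{inj}(H)/n$ is the average over $(x,e)$ of $t_H(c(x,e),\lambda)$, up to $O(1/n)$. We have $|c(x,e)|+|\lambda-\lambda_*|=O(r^2)$ by \eqref{eq:radii}, and the average of $P(c(x,e))$ is $r^jI_P(M)$. So \eqref{eq:combination} gives the formula for $\E T$.

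Indicators of copies on disjoint vertex sets are independent. Two intersecting copies form a connected graph of bounded size, and the expected number of these is $O(n)$. Thus $\operatorname{Var}T=O(n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Suppose that $I_P(M_1)\ne I_P(M_2)$, where $P$ has weight $j\le d/2$. Let $T_1,T_2$ be the statistic of Theorem~\ref{thm:estimate} on the two graphs. Both radii are $(1+o(1))(\lambda_*/n)^{1/d}$, so $\delta_n=|\E T_1-\E T_2|\asymp n^{1-j/d}$. Under a maximal coupling of the graphs, Cauchy--Schwarz gives
\[
\delta_n\le\sqrt{\TV_n}\;\|T_1-T_2\|_2\le\sqrt{\TV_n}\,\big(\delta_n+C\sqrt n\big).
\]
Hence $\TV_n$ is bounded away from $0$, and it tends to $1$ if $j<d/2$.
\end{proof}

\end{document}
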